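\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Viol}{Viol}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bn}[1]{\|#1\|_b}
\newcommand{\Ot}{\tilde{O}}

\title{Sampling and Vertex Prices: A Short Proof for\\ Maximum Matching under Resource Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahn and Guha proved that a $(1-\eps)$-approximate maximum weight $b$--matching of a nonbipartite graph can be found with $O(p/\eps)$ rounds of linear sketching, $O(n^{1+1/p}\log B)$ central space and near linear time, where $B=\sum_i b_i$. We give a short proof of this theorem, including the time bound and arbitrary capacities.

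The algorithm repeatedly samples edges, computes one price per vertex, and raises the sampling probability of every edge that weighs more than the prices of its endpoints. After $O(p)$ raises an edge is always sampled, and this alone bounds the number of rounds. The proof uses no odd-set duals, laminar families, cut sparsifiers or weight classes. From matching theory it needs only Edmonds' description of the $b$--matching polytope and, for the running time, an offline approximation algorithm for ordinary matching.
\end{abstract}

\section{Introduction}

Suppose that the edges of a graph do not fit in central memory, and that each access to them costs a round of MapReduce or a pass over a stream. Lattanzi et al.~\cite{LMSV} obtained a constant factor approximation of the maximum weight matching from $O(p)$ rounds and $O(n^{1+1/p})$ space. Ahn and Guha~\cite{AG18} reached $1-\eps$ in $O(p/\eps)$ rounds, for nonbipartite graphs and for $b$--matching.

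Let $G=(V,E)$ be a simple graph with $n$ vertices, none isolated, and $m$ edges. It has weights $w_e>0$ and integer capacities $b_i\ge1$. For $z\in\R^E$ and $U\subseteq V$ write $z(i)=\sum_{e\ni i}z_e$, $z[U]=\sum_{e\subseteq U}z_e$ and $\bn U=\sum_{i\in U}b_i$. A \emph{$b$--matching} is a nonnegative integer vector $y$ with $y(i)\le b_i$ for all $i$. For $S\subseteq E$, let $\cP(S)$ be the convex hull of the $b$--matchings supported on $S$, and let $\beta(S)$ be their maximum weight. Put $\beta^*=\beta(E)$. By Edmonds' theorem \cite{Edmonds}, \cite[Chapter~31]{Schrijver}, $\cP(S)$ consists of the vectors $z\ge0$ supported on $S$ that satisfy
\begin{equation}
z(i)\le b_i\quad\forall i\in V,\qquad\qquad z[U]\le\lfloor\bn U/2\rfloor\quad\forall U\subseteq V\text{ with $\bn U$ odd}.\tag{LP1}\label{lp1}
\end{equation}
Much of the work in the known proofs goes into the dual variables of the odd sets. In \cite{AG18} they lead to a layered relaxation, nested packing and covering solvers, deferred cut sparsifiers and a search for small odd cuts. Can we do without these variables?

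\medskip\noindent{\bf Our Results:}
We prove the matching theorem of \cite{AG18} using prices on the vertices only. For constants $\eps>0$ and $p>1$ we find an integral $(1-\eps)$-approximate $b$--matching in $O(p/\eps)$ rounds of linear sketching, $O(n^{1+1/p})$ space and $O(m\poly(\eps^{-1},\log n))$ time (Theorem~\ref{thm:main}). The general dual-primal framework through which \cite{AG18} derives this result is not needed. As in \cite{AG18}, we count arithmetic operations and stored numbers, not bits. In this measure our bounds do not depend on the weights or the capacities.

An edge $(i,j)$ \emph{violates} a price vector $x\in\R^V$ if $x_i+x_j<w_{ij}$. Algorithm~\ref{alg:main} has parameters $k=\Theta(p)$, $N=\Theta(n^2)$ and $\gamma=\lceil N^{1/k}\rceil$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\FOR{$t=1$ to $T=\lceil k/\eps\rceil$}
\STATE Let the \emph{level} $\ell_t(e)$ be the number of price vectors among $x^1,\dots,x^{t-1}$ that $e$ violates.
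\STATE Put each edge $e$ in the sample $S_t$ with probability $q_t(e)=\min\{1,\gamma^{\ell_t(e)}/N\}$.
\STATE From $S_t$ alone, compute a $b$--matching $y^t$ and prices $x^t$.
\ENDFOR
\STATE Output the heaviest $y^t$.
\end{algorithmic}
\caption{Sample and price\label{alg:main}}
\end{algorithm}

The prices certify that, up to a small loss, only violating edges outside the sample could improve $y^t$. An edge can be such an edge at most $k$ times, because from level $k$ on it is always sampled. So in one of the $k/\eps$ rounds these edges carry at most an $\eps$ fraction of the optimum.

\medskip\noindent{\bf A Relaxation with Vertex Prices:}
Vertex prices cannot cover every edge at a cost near the optimum, as a triangle shows. We therefore let $O(n/\eps^2)$ sampled edges violate them. Set $c_{ij}=\eps^2b_ib_j/2$ and consider
\begin{equation}
\max\ w^Tz\quad\text{subject to}\quad z=y+f,\quad y\in\cP(S),\quad 0\le f\le c,\quad z(i)\le b_i\ \ \forall i,\tag{LP2}\label{lp2}
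\end{equation}
where $f$ is supported on $S$. Let $\cQ(S)$ be the set of feasible $z$. The vector $f$ is too thinly spread to overfill an odd set by much, so \ref{lp2} is nearly exact. Our prices are the multipliers of its last $n$ constraints. A sampled edge that violates them has $f_e=c_e$, and there is room for only a few such edges at each vertex.

\medskip\noindent{\bf Related Work:}
The closest work, and the simplest earlier proof we know, is by Assadi~\cite{Assadi}. His loop also samples, solves, and reweights the uncovered edges, and we borrow from him the averaging over the edges of a fixed optimum. Reweighting of this kind goes back to Clarkson~\cite{Clarkson}, and was used with polynomial factors in streams by Assadi, Karpov and Zhang~\cite{AKZ}. The theorems of \cite{Assadi} are stated for ordinary matching in $O(\eps^{-1}\log n)$ passes, with fewer passes and faster running time treated as extensions. That proof samples in proportion to importance times weight, normalizes in each round, and bounds the rounds with a potential function. It uses the Cunningham--Marsh theorem on integral laminar duals for its union bound, and a further step to remove the dependence on the total weight.

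None of these steps occurs here. Our probabilities are not normalized, our bound on the rounds is a deterministic count, and our union bound is over the cells of a hyperplane arrangement. The rounds and the sample size, for all $w$ and $b$, follow from Section~\ref{sec:frame} and the two short Lemmas~\ref{lem:relax} and~\ref{lem:exact}. Lemmas~\ref{lem:step}--\ref{lem:oracle} serve only to make the central computation efficient. They also replace the offline $b$--matching algorithm \cite{AG14}, which \cite{AG18} uses as a subroutine.

Several ingredients are known. That small edge values nearly satisfy the odd-set constraints is familiar from stochastic and decremental matching \cite{BDH,ABD}. Terao~\cite{Terao} and Chen~\cite{Chen} recently combined vertex prices with a matching computation on a sparse subgraph. They obtain semi-streaming algorithms with roughly $\eps^{-2}$ passes, which is a different tradeoff. Boosting a greedy algorithm by multiplicative weights \cite{AHK}, and rounding by fixing large multiplicities and splitting vertices, both follow ideas in \cite{AG14}.

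\medskip\noindent{\bf Roadmap:}
Section~\ref{sec:frame} analyzes Algorithm~\ref{alg:main} given an oracle for the prices. Section~\ref{sec:match} constructs the oracle and proves the main theorem. Section~\ref{sec:sketch} implements the sampling by sketches, and Section~\ref{sec:round} proves the rounding lemma. Throughout, $0<\eps\le\frac1{16}$, and $\Ot(\cdot)$ hides $\poly(\eps^{-1},\log n)$ factors.

\section{Sample and Price Algorithms}\label{sec:frame}

\subsection{The Framework}

Let $\Viol(x)$ be the set of edges of $E$ that violate $x$. Let
\[
\beta_x(S)=\beta\big(S\cup(E\setminus\Viol(x))\big)
\]
be the optimum when all nonviolating edges of $G$ are added to $S$.

\begin{definition}\label{def:oracle}
A {\bf $(D,\delta)$--price oracle}, given $S\subseteq E$, returns a $b$--matching $y$ supported on $S$ and prices $x\in\R^V$ such that
\begin{enumerate}[(o1)]\itemsep=0pt
\item {\sc (Few violations.)} $|S\cap\Viol(x)|\le D$.
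\item {\sc (Certificate.)} $w^Ty\ge(1-\delta)\beta_x(S)$.
\end{enumerate}
\end{definition}

Fix an integer $k\ge1$ and a prime $N$ with $n^2<N<2n^2$. Let $\gamma=\lceil N^{1/k}\rceil$ and $d=4n\lceil\log_2n\rceil$. We require only that the sampling decisions of a round be $d$-wise independent, given the earlier rounds. This lets a sketch store its own randomness.

\begin{theorem}\label{thm:frame}
With a $(D,\delta)$--price oracle, Algorithm~\ref{alg:main} always outputs a $b$--matching of weight at least $(1-\delta)(1-\eps)\beta^*$. With probability at least $1-8Tn^{-2n}$, every sample has $O(T\gamma(D+d))$ edges.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:frame}}

We use the following tail bound.

\begin{fact}[{\cite[Lemma~2.3]{BR}}]\label{fact:tail}
Let $d\ge4$ be even, and let $X$ be a sum of $d$-wise independent random variables in $[0,1]$, with $\mathbb{E}X=\mu$. Then $\Pr[|X-\mu|\ge a]\le8\big((d\mu+d^2)/a^2\big)^{d/2}$ for all $a>0$.
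\end{fact}

\begin{lemma}\label{lem:sample}
Let $S$ contain each edge $e$ with probability $q(e)$, $d$-wise independently, and write $q(A)=\sum_{e\in A}q(e)$. With probability at least $1-8n^{-2n}$,
\[
|S|\le2q(E)+4d\qquad\text{and}\qquad q(\Viol(x))\le2|S\cap\Viol(x)|+8d\quad\text{for all }x\in\R^V.
\]
\end{lemma}
\begin{proof}
Adding a tiny positive amount to every price leaves $\Viol(x)$ unchanged and moves $x$ off the $m$ hyperplanes $x_i+x_j=w_{ij}$. These hyperplanes cut $\R^V$ into at most $\sum_{h\le n}\binom mh\le n^{2n}$ open cells, and $\Viol(x)$ is constant on each cell. So there are at most $n^{2n}$ sets $\Viol(x)$. One of them is $E=\Viol(0)$.

For each such set $A$, apply Fact~\ref{fact:tail} to $X=|S\cap A|$ with $\mu=q(A)$ and $a=\mu/2+4d$. Since $a^2\ge4(d\mu+d^2)$, we have $|X-\mu|<\mu/2+4d$ except with probability $8\cdot2^{-d}\le8n^{-4n}$. A union bound gives both claims.
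\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
\emph{Approximation.} Say that $e$ is \emph{missed} in round $t$ if $e\in\Viol(x^t)\setminus S_t$. A missed edge has level less than $k$, since $\gamma^k\ge N$, and its level then rises. So each edge is missed at most $k$ times. Fix an optimal $b$--matching $y^*$. Summed over the $T$ rounds, the weight that $y^*$ puts on missed edges is at most $k\beta^*$. In some round $t$ it is therefore at most $k\beta^*/T\le\eps\beta^*$. The rest of $y^*$ shows that $\beta_{x^t}(S_t)\ge(1-\eps)\beta^*$. Now apply (o2).

\emph{Sample size.} Suppose that the conclusion of Lemma~\ref{lem:sample} holds in every round. Only edges in $\Viol(x^t)$ change their probability after round $t$, each by a factor of at most $\gamma$. By the lemma and (o1),
\[
q_{t+1}(E)\le q_t(E)+\gamma\,q_t(\Viol(x^t))\le q_t(E)+\gamma(2D+8d).
\]
As $q_1(E)=m/N\le1$, we get $|S_t|\le2q_t(E)+4d=O(T\gamma(D+d))$.
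\end{proof}

\section{Weighted Nonbipartite $b$--Matching}\label{sec:match}

\subsection{The Relaxation}

\begin{lemma}\label{lem:relax}
If $z\in\cQ(S)$ then $(1-\eps)z\in\cP(S)$.
\end{lemma}
\begin{proof}
The vertex constraints of \ref{lp1} hold. Let $u=\bn U$ be odd. We may assume $u\ge3$, since otherwise $U$ contains no edge. If $u\ge1/\eps$, the vertex constraints give $(1-\eps)z[U]\le(1-\eps)u/2\le(u-1)/2$. If $u<1/\eps$, write $z=y+f$ as in \ref{lp2}. Then
\[
f[U]\le c[U]\le\eps^2u^2/4\le\eps u/4\le\eps(u-1)/2 .
\]
Hence $z[U]\le(1+\eps)(u-1)/2$, which suffices.
\end{proof}

For prices $x\ge0$, define the \emph{reduced weights} $r^x_{ij}=w_{ij}-x_i-x_j$. Every $z\in\R^E$ satisfies
\begin{equation}\label{eq:lagr}
b^Tx+(r^x)^Tz=w^Tz-\sum_ix_i\,(z(i)-b_i).
\end{equation}
If $z$ is a $b$--matching, the right side is at least $w^Tz$. Since $r^x_e\le0$ outside $\Viol(x)$, it follows that
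\begin{equation}\label{eq:weak}
\beta_x(S)\le b^Tx+\max\big\{(r^x)^Ty:\ y\in\cP(S\cap\Viol(x))\big\}.
\end{equation}
If computation on the sample is free, we already have an oracle.

\begin{lemma}\label{lem:exact}
There is an $(n/\eps^2,\eps)$--price oracle.
\end{lemma}
\begin{proof}
Let $(y,f)$ be optimal for \ref{lp2}, with value $\beta'$. Let $x\ge0$ be optimal multipliers of the constraints $z(i)\le b_i$. By LP duality, $(y,f)$ maximizes $b^Tx+(r^x)^T(y+f)$ over $y\in\cP(S)$ and $0\le f\le c$, and the maximum is $\beta'$. Thus $f_e=c_e$ on $S\cap\Viol(x)$. Since $c_{ij}\ge\eps^2b_i/2$, each vertex $i$ meets at most $2/\eps^2$ such edges, which is (o1). By \eqref{eq:weak} and Lemma~\ref{lem:relax}, $\beta_x(S)\le\beta'\le\beta(S)/(1-\eps)$. So an optimal $b$--matching of $S$, returned with $x$, satisfies (o2).
\end{proof}

\subsection{The Oracle in Near Linear Time}

We now solve \ref{lp2} approximately, using one offline algorithm as a black box.

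\begin{fact}[Duan and Pettie \cite{DP}]\label{fact:dp}
A $(1-\eps)$-approximate maximum weight matching of a graph with $m'$ edges can be found in time $O(m'\eps^{-1}\log\eps^{-1})$.
\end{fact}

If all capacities are at most $C$, the same holds for $b$--matching with an extra factor $C^2$ in the time. Indeed, replace each vertex $i$ by $b_i$ clones and each edge by a complete bipartite graph. We only need $C=O(\eps^{-2})$.

The next lemma takes arbitrary prices $x$. It raises them until few edges of $S$ violate them, and it bounds the resulting certificate by the expression in \eqref{eq:lagr}.

\begin{lemma}\label{lem:step}
Given $S$ and $x\ge0$, in time $\Ot(|S|+n)$ we can find prices $\hat x$ and a vector $z=y+f$ supported on $S$, with $y\in\cP(S)$, $0\le f\le c$ and $z(i)\le3b_i$ for all $i$, such that
\[
|S\cap\Viol(\hat x)|\le2n/\eps^2\qquad\text{and}\qquad(1-\eps)\beta_{\hat x}(S)\le b^Tx+(r^x)^Tz .
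\]
\end{lemma}
\begin{proof}
Write $r=r^x$ and start from $f=0$. Scan the edges of $S$ with $r_e>0$ in nonincreasing order of $r_e$. Make each $f_e$ as large as the constraints $f_e\le c_e$ and $f(i)\le2b_i$ allow. Let $F=\{e:f_e=c_e\}$, and set
\[
\hat x_i=x_i+\frac1{2b_i}\sum_{e\ni i}r_ef_e,\qquad\text{so that}\qquad b^T\hat x=b^Tx+r^Tf .
\]
If a scanned edge $e$ is not in $F$, then one of its ends $i$ was filled to $2b_i$ by edges of reduced weight at least $r_e$. Then $\hat x_i\ge x_i+r_e$, so $e$ does not violate $\hat x$. Unscanned edges of $S$ do not even violate $x$. Hence $S\cap\Viol(\hat x)\subseteq F$.

The constraint $f(i)\le2b_i$ gives $\sum_{j:(i,j)\in F}b_j\le4/\eps^2$ for every $i$. So $|F|\le2n/\eps^2$, and every endpoint of $F$ has capacity at most $4/\eps^2$. Use Fact~\ref{fact:dp} to find a $(1-\eps)$-approximate $b$--matching $y$ of $F$ under the weights $r$. Since $r^{\hat x}\le r$, inequality \eqref{eq:weak} for $\hat x$ gives
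\[
\beta_{\hat x}(S)\le b^T\hat x+\frac{r^Ty}{1-\eps}\le\frac{b^Tx+r^Tf+r^Ty}{1-\eps}.\qedhere
\]
\end{proof}

\begin{lemma}[Rounding; proved in Section~\ref{sec:round}]\label{lem:round}
Given $z\in\cP(S)$, in time $\Ot(|S|+n)$ we can find a $b$--matching supported on $S$ of weight at least $(1-5\eps)w^Tz$.
\end{lemma}

It remains to choose $x$ in Lemma~\ref{lem:step}. We do so by multiplicative weights on the $n$ vertices.

\begin{lemma}\label{lem:oracle}
There is a $(2n/\eps^2,11\eps)$--price oracle that runs in time $\Ot(|S|+n)$.
\end{lemma}
\begin{proof}
Let $R$ be four times the weight of the greedy $b$--matching of $S$, which takes the edges heaviest first, each as often as possible. Greedy is a $\frac12$-approximation, so $2\beta(S)\le R\le4\beta(S)$.

Let $\eta=\eps/8$ and $K=\lceil16\eps^{-2}\ln(n+1)\rceil$. Start with $\omega_i=1$ for all $i$, and write $\Phi=1+\sum_i\omega_i$. In iteration $\tau=1,\dots,K$:
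\begin{enumerate}\itemsep=0pt
\item Apply Lemma~\ref{lem:step} with $x_i=R\omega_i/(b_i\Phi)$, obtaining $\hat x^\tau$ and $z^\tau$.
\item Let $a_i=z^\tau(i)/b_i-1\in[-1,2]$ and $\xi_\tau=\sum_i\omega_ia_i/\Phi$.
\item Multiply each $\omega_i$ by $1+\eta a_i$. This multiplies $\Phi$ by $1+\eta\xi_\tau$.
\end{enumerate}
By Lemma~\ref{lem:step} and \eqref{eq:lagr},
\begin{equation}\label{eq:iter}
(1-\eps)\beta_{\hat x^\tau}(S)\le w^Tz^\tau-R\xi_\tau .
\end{equation}
Let $\bar z$ and $\bar\xi$ be the averages of $z^\tau$ and $\xi_\tau$, and let $\lambda=\max\{1,\max_i\bar z(i)/b_i\}$. The final $\Phi$ is at least $1$ and at least every $\omega_i$. Using $e^{v-v^2}\le1+v\le e^v$ for $|v|\le\frac12$, we get
\[
\exp\big(\eta K(\lambda-1)-4\eta^2K\big)\le\Phi\le(n+1)\exp(\eta K\bar\xi).
\]
Hence $\bar\xi\ge\lambda-1-4\eta-\ln(n+1)/(\eta K)\ge\lambda-1-\eps$.

The vector $z=\bar z/\lambda$ lies in $\cQ(S)$. So Lemma~\ref{lem:relax} gives $w^Tz\le\beta(S)/(1-\eps)\le R$. Let $\hat x$ be the $\hat x^\tau$ for which the right side of \eqref{eq:iter} is smallest. This side is at most its average, so
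\[
(1-\eps)\beta_{\hat x}(S)\le\lambda w^Tz-R(\lambda-1-\eps)\le w^Tz+\eps R\le w^Tz+4\eps\beta_{\hat x}(S).
\]
Thus $w^Tz\ge(1-5\eps)\beta_{\hat x}(S)$. Round $(1-\eps)z\in\cP(S)$ by Lemma~\ref{lem:round}, and return the result with $\hat x$. Property (o1) comes from Lemma~\ref{lem:step}. Property (o2) holds because $(1-5\eps)^2(1-\eps)\ge1-11\eps$.
\end{proof}

We can now prove the theorem of \cite{AG18}, which is stated there with ratio $1-14\eps$ and space $O(n^{1+1/p}\log B)$.

\begin{theorem}\label{thm:main}
Fix constants $0<\eps\le\frac1{16}$ and $p>1$. There is a randomized algorithm that, given any weighted graph with any integer capacities, finds with high probability an integral $b$--matching of weight at least $(1-12\eps)\beta^*$. It uses $O(p/\eps)$ rounds of adaptive linear sketching, $O(n^{1+1/p})$ central space and $O(m\poly(\eps^{-1},\log n))$ time.
\end{theorem}
\begin{proof}
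Count the edges in one round. Then run Algorithm~\ref{alg:main} with $k=\lceil4p\rceil$ and the oracle of Lemma~\ref{lem:oracle}. Here $T=O(p/\eps)$ and $\gamma=O(n^{1/(2p)})$. Theorem~\ref{thm:frame} gives the ratio $(1-11\eps)(1-\eps)\ge1-12\eps$. It also bounds every sample, with high probability, by some $s\le m$ with $s=\Ot(n^{1+1/(2p)})$.

By Lemma~\ref{lem:sketch} below, each sample costs one round, $\Ot(m)$ time and $\Ot(s+n)$ space. The oracle takes $\Ot(s+n)$ time and space, and $n\le2m$. Between rounds we keep only the price vectors and the best $b$--matching so far. The total space is $\Ot(n^{1+1/(2p)})=O(n^{1+1/p})$.
\end{proof}

\section{Sampling in Specific Models}\label{sec:sketch}

View the input as a $0/1$ vector indexed by weighted edges $(i,j,w_{ij})$. A round of sketching evaluates a linear map of this vector, chosen after the earlier rounds. The construction below is standard sparse recovery; compare \cite{GM}.

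\begin{lemma}\label{lem:sketch}
Let $1\le s\le m$. One round of sketching defines a sample $S_t$ as required by Theorem~\ref{thm:frame}, and recovers it with high probability whenever $|S_t|\le s$. It takes $\Ot(s+Tn)$ space and $\Ot(Tm)$ time.
\end{lemma}
\begin{proof}
Identify the vertex pairs with distinct elements of $\mathbb{F}_N=\{0,\dots,N-1\}$. Draw a random polynomial $h$ of degree less than $d$ over $\mathbb{F}_N$. Its values are uniform and $d$-wise independent. Put $e$ in $S_t$ if $h(e)<\gamma^{\min\{k,\ell_t(e)\}}$, which has probability $q_t(e)$. The level is computed from $(i,j,w_{ij})$ and the stored prices in time $O(T)$. We evaluate $h$ on batches of $d$ edges, in time $\Ot(d)$ per batch, by fast multipoint evaluation \cite[Chapter~10]{GG}.

Take $O(\log n)$ independent universal hash functions, each mapping the vertex pairs to its own $2s$ buckets. Each bucket stores the sum of $(1,i,j,w_{ij})$ over the sampled edges mapped to it. This is a linear map of the input. A bucket whose first coordinate is $1$ reveals its edge. If $|S_t|\le s$, then under each hash function a given sampled edge is alone in its bucket with probability at least $\frac12$. So with high probability every sampled edge is revealed.
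\end{proof}

\noindent{\bf Streams and MapReduce.}
In a stream the sketch is computed in one pass, even if weighted edges are both inserted and deleted. In MapReduce it takes $O(1)$ rounds. The mappers receive the prices and the hash functions and emit the contribution of each sampled edge. The reducers add these by bucket and pass the sums to the central machine.

\section{Proof of Lemma~\ref{lem:round}}\label{sec:round}

We reduce to small capacities and apply Fact~\ref{fact:dp}. Call a vertex $i$ \emph{large} if $b_i>1/\eps$, and \emph{small} otherwise. Start from $z'=(1-4\eps)z$. For each edge $e$ with two large ends, set aside $\lfloor z'_e\rfloor$ copies of $e$ and subtract them from $z'_e$. Now $z'_e\le1/\eps$ for every edge.

At each large vertex $i$, cut the list of incident edges of $S$ into consecutive groups, closing a group as soon as its total $z'$-value reaches $1/\eps$. Each total is at most $2/\eps$, and there are at most $\eps b_i+1\le2\eps b_i$ groups. Replace $i$ by one new vertex per group. The new vertex receives the edges of its group and the capacity $\lceil\sigma\rceil+1\le\sigma+2$, where $\sigma$ is the total of the group. These capacities and the copies set aside at $i$ add up to at most
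\[
(1-4\eps)z(i)+2\cdot2\eps b_i\le b_i .
\]
So any $b$--matching of the new graph, together with the copies set aside, is a $b$--matching of $G$ supported on $S$.

The vector $z'$ satisfies \ref{lp1} in the new graph. The vertex constraints are clear, and so are the constraints for sets of small vertices, which $z$ satisfied. Any other set $U$ contains a new vertex, and that vertex has at least one unit of unused capacity. Therefore $2z'[U]\le\sum_{i\in U}z'(i)\le\bn U-1$.

By Edmonds' theorem, the new graph has a $b$--matching of weight at least $w^Tz'$. It has $|S|$ edges and capacities at most $2/\eps+2$. So Fact~\ref{fact:dp} finds one of weight at least $(1-\eps)w^Tz'$ in time $\Ot(|S|+n)$. With the copies set aside, the weight is at least $(1-\eps)(1-4\eps)w^Tz\ge(1-5\eps)w^Tz$.\qed

{\small
\begin{thebibliography}{99}\itemsep=0pt
\bibitem{AG14} K.~J. Ahn and S.~Guha. Near linear time approximation schemes for uncapacitated and capacitated $b$--matching problems in nonbipartite graphs. \emph{SODA}, 2014. arXiv:1307.4355.
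\bibitem{AG18} K.~J. Ahn and S.~Guha. Access to data and number of iterations: Dual primal algorithms for maximum matching under resource constraints. \emph{SPAA}, 2015; \emph{ACM Trans. Parallel Comput.}, 2018. arXiv:1307.4359.
\bibitem{AHK} S.~Arora, E.~Hazan, and S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory of Computing}, 8, 2012.
\bibitem{Assadi} S.~Assadi. A simple $(1-\eps)$-approximation semi-streaming algorithm for maximum (weighted) matching. \emph{SOSA}, 2024; \emph{TheoretiCS}, 4, 2025. arXiv:2307.02968.
\bibitem{ABD} S.~Assadi, A.~Bernstein, and A.~Dudeja. Decremental matching in general graphs. \emph{ICALP}, 2022. arXiv:2207.00927.
\bibitem{AKZ} S.~Assadi, N.~Karpov, and Q.~Zhang. Distributed and streaming linear programming in low dimensions. \emph{PODS}, 2019.
\bibitem{BDH} S.~Behnezhad, M.~Derakhshan, and M.~Hajiaghayi. Stochastic matching with few queries: $(1-\eps)$ approximation. \emph{STOC}, 2020. arXiv:2002.11880.
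\bibitem{BR} M.~Bellare and J.~Rompel. Randomness-efficient oblivious sampling. \emph{FOCS}, 1994.
\bibitem{Chen} J.~Chen. Faster semi-streaming and dynamic approximate maximum weight matchings in general graphs: A unified framework. arXiv:2611.02105, 2026.
\bibitem{Clarkson} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42(2), 1995.
\bibitem{DP} R.~Duan and S.~Pettie. Linear-time approximation for maximum weight matching. \emph{J. ACM}, 61(1), 2014.
\bibitem{Edmonds} J.~Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{J. Res. Nat. Bur. Standards}, 69B, 1965.
\bibitem{GG} J.~von zur Gathen and J.~Gerhard. \emph{Modern Computer Algebra}. Cambridge University Press, 3rd edition, 2013.
\bibitem{GM} M.~T. Goodrich and M.~Mitzenmacher. Invertible Bloom lookup tables. \emph{Allerton}, 2011.
\bibitem{LMSV} S.~Lattanzi, B.~Moseley, S.~Suri, and S.~Vassilvitskii. Filtering: a method for solving graph problems in MapReduce. \emph{SPAA}, 2011.
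\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{Terao} T.~Terao. Improved pass complexity for semi-streaming matching in general graphs via budgeted price approach. arXiv:2610.22718, 2026.
\end{thebibliography}
}

\end{document}
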